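# Divergence and convergence of variational discretizations of the incompressible Euler equations on triangular grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the convergence question for the variational discretization of ideal fluids of Pavlov, Mullen, Tong, Kanso, Marsden and Desbrun on periodic triangular grids. There are acute quasi-uniform grids, arbitrarily close to the equilateral one, on which the method fails to converge, even in the sense of distributions, for almost every smooth initial velocity. An artificial viscosity restores convergence on general grids, and the threshold for this is of exact order $h$. Without viscosity, exactly one rule for weighting the vorticity converges on all grids, and it is not the circumcentric rule of the method. On smoothly deformed uniform grids we prove convergence of the original method and second order supercloseness.

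## 1 Introduction

The incompressible Euler equations govern the motion of an ideal fluid of constant density. Their solutions are geodesics on the group of volume-preserving diffeomorphisms [2], which explains the conservation of energy and circulation. Numerical methods that inherit this structure are attractive for long simulations because they have no numerical dissipation.

Let $\Omega=\mathbb R^2/\Lambda$ be a flat torus. We write $\mathbf v^\perp=(-v_2,v_1)$, $\nabla^\perp\psi=(\nabla\psi)^\perp$ and $\operatorname{curl}\mathbf v=\partial_1v_2-\partial_2v_1$. The mean of $\mathbf v$ over $\Omega$ is $\bar{\mathbf v}$. With vorticity $\omega=\operatorname{curl}\mathbf u$ and Bernoulli pressure $P$, the Euler equations read
$$
\partial_t\mathbf u+\omega\mathbf u^\perp+\nabla P=0,\qquad \nabla\cdot\mathbf u=0,\qquad \mathbf u(0)=\mathbf u_0. \tag{1.1}
$$
Let $\mathcal X$ be the Fréchet space of $C^\infty$ divergence-free fields. For $\mathbf u_0\in\mathcal X$, (1.1) has a unique global smooth solution, and its $L^2$ norm and mean are constant in time; see, e.g., [15].

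Pavlov et al. [18] replaced the diffeomorphism group by a matrix group acting on the cells of a simplicial grid, and derived a staggered scheme from a constrained variational principle; see also [16]. The scheme conserves energy and has a discrete Kelvin theorem. It has been extended to magnetohydrodynamics and complex fluids [10], to rotating stratified fluids [6], and to shallow water in the plane and on the sphere [4, 5]. Finite element analogues appear in [9, 17].

Error estimates are available for the $H(\operatorname{div})$ analogues whose velocity spaces contain the piecewise linear divergence-free fields [11, 17]. They do not cover the original scheme, whose velocity is piecewise constant. For that scheme the evidence for convergence is experimental, on both regular and irregular grids [4, 5]. We know of no earlier proof or counterexample.

This paper proves the following.

1. The method is not convergent on acute quasi-uniform grids. On the grids of Section 3, an error of order one appears just after time $h|\log h|^3$ (Theorem 3.1). On a single explicit grid sequence, convergence fails for almost every $\mathbf u_0\in\mathcal X$ (Corollary 3.1).
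2. The failure persists with artificial viscosity $\nu\le ch$, whereas $Ch\le\nu\to0$ gives convergence on all grids. Here $c$ and $C$ depend on the flow (Theorems 3.1 and 4.1).
3. Among all rules for weighting the vertex vorticities in a triangle, the barycentric rule is the only one for which the inviscid method always converges (Corollary 4.1).
4. On smooth images of uniform grids, the original inviscid method converges, with second order accuracy for the edge fluxes and the vorticity (Theorem 5.1).

Linear instabilities of related staggered schemes are known in meteorology [12, 19]. A growing linear mode does not by itself disprove convergence, since it may saturate at a small amplitude or never be excited by smooth data. We therefore work with the full nonlinear flow and measure how it changes phase space volume.

A bounded flow cannot expand volume at a positive average rate. This principle is familiar from statistical mechanics [20], and volume preservation by Arakawa's schemes was studied in [7]. In the present scheme the expansion rate is a *linear* function of the velocity, and it can exceed the dimension of the system by a factor $h^{-1}$. Hence $L^2$ closeness to the exact solution is enough to force an impossible amount of expansion.

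### 1.1 Preliminary notation

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega)$. A *grid* $\mathcal T_h$ is a triangulation of $\Omega$ by acute triangles $K$ with
$$
\operatorname{diam}K\le C_{\rm mesh}h,\qquad |K|\ge h^2/C_{\rm mesh}.
$$
Let $W_h$ be the space of continuous piecewise linear functions, with nodal basis $\{\lambda_z\}$ and nodal interpolation $I_h$. The divergence-free fields of the lowest order Raviart–Thomas space form
$$
\mathbf V_h=\mathbb R^2\oplus\nabla^\perp W_h .
$$
The interpolant of $\mathbf v=\bar{\mathbf v}+\nabla^\perp\psi\in\mathcal X$ that preserves all edge fluxes is $\Pi_h\mathbf v=\bar{\mathbf v}+\nabla^\perp I_h\psi$.

A *weight rule* assigns numbers $\alpha_{zK}\ge\alpha_{\min}>0$ with sum one to the vertices $z$ of each acute triangle $K$. It is required to be invariant under similarities, including reflections. The *barycentric* rule is $\alpha_{zK}=1/3$. The *circumcentric* rule is
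$$
\alpha_{zK}=\frac{|K\cap V_z|}{|K|}=\frac{1-\lambda_z(c_K)}2\in\Big(\frac14,\frac12\Big), \tag{1.2}
$$
where $V_z$ is the Voronoi cell of $z$ and $c_K$ is the circumcenter of $K$. For $\phi,\chi\in W_h$, set
$$
A_z=\sum_{K\ni z}\alpha_{zK}|K|,\qquad (\phi,\chi)_h=\sum_zA_z\phi(z)\chi(z),\qquad (R_h\chi)|_K=\sum_{z\in K}\alpha_{zK}\chi(z).
$$
The norm $\|\cdot\|_h$ is uniformly equivalent to $\|\cdot\|$ on $W_h$, and $\|R_h\chi\|\le\|\chi\|_h$. Define $\operatorname{curl}_h:\mathbf V_h\to W_h$ by
$$
(\operatorname{curl}_h\mathbf v,\chi)_h=-(\mathbf v,\nabla^\perp\chi),\qquad\chi\in W_h. \tag{1.3}
$$

Given an artificial viscosity $\nu\ge0$, the method seeks $\mathbf u_h(t)\in\mathbf V_h$ with $\mathbf u_h(0)=\Pi_h\mathbf u_0$ and $\omega_h=\operatorname{curl}_h\mathbf u_h$ such that
$$
(\partial_t\mathbf u_h,\mathbf w)+((R_h\omega_h)\mathbf u_h^\perp,\mathbf w)=\nu(\nabla^\perp\omega_h,\mathbf w),\qquad\mathbf w\in\mathbf V_h. \tag{1.4}
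$$

To recover the usual form, take $\nu=0$ and the weights (1.2). Let $F_E$ and $H_E$ be the fluxes of $\mathbf u_h$ and $\mathbf w$ through an edge $E$, and let $E^*$ be the dual Voronoi edge. Then $A_z=|V_z|$, and $A_z\omega_h(z)$ is the circulation around $V_z$. Equation (1.4) becomes
$$
\sum_E\frac{|E^*|}{|E|}\dot F_EH_E+\sum_K\sum_{z\in K}\omega_h(z)\frac{|K\cap V_z|}{2|K|}\big(F_{E_1}H_{E_2}-F_{E_2}H_{E_1}\big)=0 .
$$
In the second sum, $E_1,E_2$ are the sides of $K$ at $z$ in counterclockwise order, and the fluxes are outward. This is the scheme of [18], with the flat operator as written in [4], for a fluid of constant depth.

Taking $\mathbf w=\mathbf u_h$ and $\mathbf w=\nabla^\perp\chi$ in (1.4) gives
$$
\tfrac12\tfrac{d}{dt}\|\mathbf u_h\|^2+\nu\|\omega_h\|_h^2=0, \tag{1.5}
$$
$$
(\partial_t\omega_h,\chi)_h+\nu(\nabla\omega_h,\nabla\chi)=((R_h\omega_h)\mathbf u_h,\nabla\chi),\qquad\chi\in W_h. \tag{1.6}
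$$
In particular, $\mathbf u_h$ exists for all $t\ge0$.

Section 2 proves a lower error bound on arbitrary grids, and Section 3 evaluates it on striped grids. Upper bounds are given in Section 4 and supercloseness in Section 5. Constants hidden in $\lesssim$ depend on $\Omega$, $C_{\rm mesh}$ and $\alpha_{\min}$. From Section 4 on, they may also depend on $\mathbf u$ and the final time $T$. They never depend on $h$ or $\nu$.

## 2 A lower error bound

The bound is expressed through a piecewise constant vector field and a number, both determined by the grid:
$$
\mathbf g_h=h^3\sum_z\frac{(R_h\lambda_z)\nabla\lambda_z}{A_z},\qquad \kappa_h=h^4\sum_z\frac{\|\nabla\lambda_z\|^2}{A_z}. \tag{2.1}
$$
They satisfy $\|\mathbf g_h\|_{L^\infty}+\kappa_h\lesssim1$. Write (1.4) as $\dot{\mathbf u}_h=X_h(\mathbf u_h)$, and let $S_h(t)$ be its flow on $\mathbf V_h$.

**Lemma 2.1.** *For every $\mathbf v\in\mathbf V_h$,*
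$$
\operatorname{tr}DX_h(\mathbf v)=h^{-3}\big((\mathbf g_h,\mathbf v)-\kappa_h\nu/h\big).
$$

*Proof.* Let $P_h$ be the $L^2$ projection onto $\mathbf V_h$, so that
$$
X_h(\mathbf v)=-P_h[(R_h\operatorname{curl}_h\mathbf v)\mathbf v^\perp]+\nu\nabla^\perp\operatorname{curl}_h\mathbf v .
$$
By (1.3), $\operatorname{curl}_h\mathbf w=-\sum_zA_z^{-1}(\mathbf w,\nabla^\perp\lambda_z)\lambda_z$. Hence
$$
DX_h(\mathbf v)\mathbf w=-P_h[(R_h\operatorname{curl}_h\mathbf v)\mathbf w^\perp]+\sum_z\frac{(\mathbf w,\nabla^\perp\lambda_z)}{A_z}\Big(P_h[(R_h\lambda_z)\mathbf v^\perp]-\nu\nabla^\perp\lambda_z\Big). \tag{2.2}
$$
The first operator on the right is skew-symmetric and has trace zero. The others have rank at most one. Since $\nabla^\perp\lambda_z\in\mathbf V_h$, their traces are
$$
A_z^{-1}\big(((R_h\lambda_z)\mathbf v,\nabla\lambda_z)-\nu\|\nabla\lambda_z\|^2\big).
$$
Summing over $z$ gives the claim. ∎

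Let $B_h(r)$ be the closed $L^2$ ball of radius $r$ about the origin of $\mathbf V_h$, and let $\operatorname{vol}$ be Lebesgue measure on $\mathbf V_h$. Put
$$
\ell=|\log h|,\qquad r_h=e^{-\ell^2},\qquad J(\mathbf v,T)=\int_0^T\big((\mathbf g_h,S_h(t)\mathbf v)-\kappa_h\nu/h\big)\,dt .
$$
The radius $r_h$ tends to zero faster than every power of $h$. For $M\ge1$, define the compact set
$$
\mathcal N_h(M)=\{\mathbf v\in B_h(M):\ J(\mathbf v,T)\ge h\ell^3\text{ for some }T\in[0,1/h]\}.
$$

**Lemma 2.2.** *There is $h_0(M)>0$, independent of $\nu$, such that*
$$
\operatorname{vol}\mathcal N_h(M)\le e^{-1/h^2}\operatorname{vol}B_h(r_h)\qquad\text{for }h\le h_0(M).
$$

*Proof.* By (1.5), $\partial_TJ(\mathbf v,T)\le CM$ for $\mathbf v\in B_h(M)$. For small $h$, the set $\mathcal N_h(M)$ is therefore covered by the sets
$$
\mathcal N^j=\{\mathbf v\in B_h(M):J(\mathbf v,jh)\ge h\ell^3/2\},\qquad j\in\mathbb Z,\quad 0\le j\le h^{-2}.
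$$
Liouville's formula and Lemma 2.1 show that the Jacobian determinant of $S_h(jh)$ at $\mathbf v$ is $\exp(h^{-3}J(\mathbf v,jh))$. This map is injective and sends $B_h(M)$ into itself. Thus
$$
\operatorname{vol}\mathcal N^j\le\exp\Big(-\frac{\ell^3}{2h^2}\Big)\operatorname{vol}B_h(M).
$$
Since $\dim\mathbf V_h\lesssim h^{-2}$, we obtain
$$
\frac{\operatorname{vol}\mathcal N_h(M)}{\operatorname{vol}B_h(r_h)}\le(h^{-2}+1)\exp\Big(-\frac{\ell^3}{2h^2}+\frac{C(\ell^2+\log M)}{h^2}\Big).
$$
The right side is at most $e^{-1/h^2}$ for small $h$. ∎

We use "almost every" in the sense of prevalence, introduced by Hunt, Sauer and Yorke [13].

**Definition 2.1.** A property holds for *almost every* $\mathbf u_0\in\mathcal X$ if there are a Borel set $\mathcal N$ containing all exceptions and a compactly supported Borel probability measure on $\mathcal X$ that vanishes on every translate of $\mathcal N$.

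Such a property holds on a dense set. Countable unions of exceptional sets are exceptional, and so are proper closed subspaces [13].

**Theorem 2.1.** *Fix a weight rule, any sequence of grids with $h=h_n\lesssim1/n$, and viscosities $\nu=\nu_n\ge0$. For almost every $\mathbf u_0\in\mathcal X$ there is $n_0$ such that, for $n\ge n_0$ and $0\le T\le1/h$,*
$$
\|\mathbf g_h\|\int_0^T\|\mathbf u-\mathbf u_h\|\,dt\ \ge\ \int_0^T(\mathbf g_h,\mathbf u)\,dt-\kappa_h\frac{\nu T}h-h|\log h|^3 . \tag{2.3}
$$

*Proof.* We first construct a right inverse of $\Pi_h$ with values in $\mathcal X$. Let $\rho$ be a smooth bump function with $\rho(0)=1$. Choose its support so small that $\rho((\cdot-z)/h)$ vanishes at all vertices other than $z$. For $\mathbf v=\bar{\mathbf v}+\nabla^\perp\psi_h\in\mathbf V_h$ with $\int_\Omega\psi_h=0$, put
$$
E_h\mathbf v=\bar{\mathbf v}+\nabla^\perp\sum_z\psi_h(z)\rho\big((\cdot-z)/h\big).
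$$
Then $\Pi_hE_h\mathbf v=\mathbf v$. The inverse and Poincaré inequalities give
$$
\|E_h\mathbf v\|_{C^m}\le C_mh^{-m-2}\|\mathbf v\|,\qquad m\ge0 .
$$

Let $\boldsymbol\xi_n$ be independent and uniformly distributed in $B_{h_n}(r_{h_n})$, and set $\boldsymbol\xi=\sum_nE_{h_n}\boldsymbol\xi_n$. For every $m$ we have $\sum_nh_n^{-m-2}r_{h_n}<\infty$. The series therefore defines a continuous map from the product of these balls into $\mathcal X$, and the law of $\boldsymbol\xi$ has compact support.

Consider the Borel set
$$
\mathcal N=\bigcup_{M\in\mathbb N}\{\mathbf v\in\mathcal X:\ \Pi_{h_n}\mathbf v\in\mathcal N_{h_n}(M)\text{ for infinitely many }n\}.
$$
Fix $\mathbf v\in\mathcal X$. Conditionally on all $\boldsymbol\xi_k$ with $k\ne n$, the vector $\Pi_{h_n}(\mathbf v+\boldsymbol\xi)$ is uniformly distributed in a translate of $B_{h_n}(r_{h_n})$. By Lemma 2.2, for large $n$ it lies in $\mathcal N_{h_n}(M)$ with probability at most $\exp(-h_n^{-2})$. The Borel–Cantelli lemma shows that $\mathbf v+\boldsymbol\xi\notin\mathcal N$ almost surely. Hence $\mathcal N$ is exceptional.

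Now let $\mathbf u_0\notin\mathcal N$, and take an integer $M\ge\sup_n\|\Pi_{h_n}\mathbf u_0\|$. For large $n$ and all $T\le1/h$,
$$
\int_0^T(\mathbf g_h,\mathbf u_h)\,dt\le\kappa_h\frac{\nu T}h+h\ell^3. \tag{2.4}
$$
Subtract this from $\int_0^T(\mathbf g_h,\mathbf u)\,dt$ and apply the Cauchy–Schwarz inequality. ∎

**Remark 2.1.** The choice $\mathbf u_h(0)=\Pi_h\mathbf u_0$ is not the cause of (2.3). Take any discrete initial values that are bounded in $L^2$, and add a perturbation uniformly distributed in $B_h(r_h)$. For small $h$, Lemma 2.2 gives (2.4) with probability at least $1-e^{-1/h^2}$.

The argument also applies after time discretization. Let $\nu=0$ and $\Delta t=\Delta t_n\le h$, and consider the midpoint rule
$$
\mathbf u^{j+1}-\mathbf u^j=\Delta t\,X_h(\mathbf m^j),\qquad\mathbf m^j=\tfrac12(\mathbf u^j+\mathbf u^{j+1}),\qquad\mathbf u^0=\Pi_h\mathbf u_0 .
$$
It satisfies $\|\mathbf m^j\|\le\|\mathbf u^j\|=\|\mathbf u^0\|$.

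**Proposition 2.1.** *Let the grids be as in Theorem 2.1. There are $c_0,C>0$ such that the following holds for almost every $\mathbf u_0$ and all large $n$. If $T=k\Delta t\le1/h$ and $\Delta t\|\mathbf m^j\|_{L^\infty}\le c_0h$ for all $j<k$, then*
$$
\Delta t\sum_{j<k}(\mathbf g_h,\mathbf m^j)\le C\|\mathbf u^0\|^2\frac{\Delta t}{h}T+h|\log h|^3 .
$$

*Proof.* The operator norm and the Hilbert–Schmidt norm of (2.2) satisfy
$$
\|DX_h(\mathbf m)\|\lesssim h^{-1}\|\mathbf m\|_{L^\infty},\qquad\|DX_h(\mathbf m)\|_{HS}^2\lesssim h^{-4}\|\mathbf m\|^2 .
$$
The first bound follows from the inverse inequality. For the second, extend (2.2) to all piecewise constant $\mathbf w$. A field of unit norm supported on one triangle $K$ has an image of norm at most $Ch^{-1}$ times the maximum of $|\mathbf m|$ over the triangles touching $K$. Sum the squares over an orthonormal basis of such fields.

Choose $c_0$ so that $L=\Delta t\,DX_h(\mathbf m)$ has norm at most one on the convex set $\{\Delta t\|\mathbf m\|_{L^\infty}\le c_0h\}$. On this set the maps $\mathbf m\mapsto\mathbf m\pm\frac{\Delta t}2X_h(\mathbf m)$ are injective local diffeomorphisms. Steps that obey the CFL bound therefore define an injective map $\mathbf u^j\mapsto\mathbf u^{j+1}$. Since $|\operatorname{tr}L^p|\le\|L\|_{HS}^2$ for $p\ge2$, the logarithm of its Jacobian determinant is
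$$
2\sum_{p\text{ odd}}\frac{\operatorname{tr}(L/2)^p}{p}\ \ge\ \operatorname{tr}L-\|L\|_{HS}^2\ \ge\ \frac{\Delta t}{h^3}\Big((\mathbf g_h,\mathbf m^j)-C\frac{\Delta t}h\|\mathbf u^0\|^2\Big).
$$
Use this in place of Liouville's formula in Lemma 2.2, and restrict $k$ to multiples of $\lceil h/\Delta t\rceil$ in the covering argument. The proof of (2.4) is then unchanged. ∎

The CFL bound holds automatically if $\Delta t\|\mathbf u^0\|\le ch^2$ with $c$ small.

## 3 Divergence on striped grids

We now find grids on which $\mathbf g_h$ has a nonzero mean.

**Definition 3.1.** For $j=1,2,3$, let $K_j$ be an acute triangle with vertices $(0,0)$, $(1,0)$, $(s_j,b_j)$, where $b_j>0$. The integer horizontal translates of $K_j$, and of its point reflection in the midpoint of a slanted side, tile a strip of height $b_j$. Stack the three strips periodically, with matching vertices. Let $\Lambda$ be generated by $(1,0)$ and $(\sum_j s_j,\sum_j b_j)$. Scaling the triangulation by $h=1/n$ gives the *striped grid* $\mathcal T_h$ of $\Omega=\mathbb R^2/\Lambda$.

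On these grids $\mathbf g_h$ is $h\Lambda$-periodic. By scaling, the quantities
$$
\boldsymbol\theta=\int_\Omega\mathbf g_h\,dx,\qquad\gamma=\|\mathbf g_h\|,\qquad\kappa=\kappa_h
$$
do not depend on $n$.

**Lemma 3.1.** *(a) For the circumcentric rule and $s_1=s_2=s_3=\frac12$,*
$$
\boldsymbol\theta=\Big(0,\ \frac{(b_1-b_2)(b_2-b_3)(b_3-b_1)}{32\,b_1^2b_2^2b_3^2}\Big).
$$
*(b) For every weight rule other than the barycentric one, there is a striped grid with $\boldsymbol\theta\ne0$.*

*Proof.* We work at $h=1$. Number the vertices $(0,0),(1,0),(s,b)$ of a triangle $K$ by $0,1,2$, and let $\alpha_0,\alpha_1,\alpha_2$ be their weights. Then
$$
|K|\nabla\lambda_0=\tfrac12(-b,s-1),\qquad|K|\nabla\lambda_1=\tfrac12(b,-s),\qquad|K|\nabla\lambda_2=\tfrac12(0,1).
$$
A vertex $z$ on the lower side of the strip belongs to three triangles of the strip. It is vertex $0$ of one translate of $K$, vertex $1$ of another, and vertex $2$ of a reflected copy. The strip thus contributes $b/2$ to $A_z$. Its contribution to $\int(R_h\lambda_z)\nabla\lambda_z$ is
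$$
\begin{aligned}
\mathbf G(K)&=|K|(\alpha_0\nabla\lambda_0+\alpha_1\nabla\lambda_1-\alpha_2\nabla\lambda_2)\\
&=\tfrac12\big(b(\alpha_1-\alpha_0),\ -(1-s)\alpha_0-s\alpha_1-\alpha_2\big).
\end{aligned}
$$
For a vertex on the upper side, the two contributions are $b/2$ and $-\mathbf G(K)$. With indices modulo three, it follows that
$$
\boldsymbol\theta=2\sum_j\frac{\mathbf G(K_{j+1})-\mathbf G(K_j)}{b_j+b_{j+1}}
=\frac{2\sum_j(b_{j+1}^2-b_{j-1}^2)\mathbf G(K_j)}{(b_1+b_2)(b_2+b_3)(b_3+b_1)}. \tag{3.1}
$$

(a) The circumcenter of $K$ has height $(b^2-\frac14)/(2b)$. By (1.2),
$$
\alpha_2=\frac14+\frac1{16b^2},\qquad\alpha_0=\alpha_1=\frac{1-\alpha_2}2,\qquad\mathbf G(K)=\Big(0,-\frac5{16}-\frac1{64b^2}\Big). \tag{3.2}
$$
The first formula in (3.1) gives $\theta_2=\sum_j(b_{j+1}-b_j)/(32b_j^2b_{j+1}^2)$, which factors as stated.

(b) Some acute triangle has different weights at two vertices. Take a similar copy as $K_1$, with these two vertices on its base. Take $s_2=s_3=\frac12$ and $b_2\ne b_3$. By reflection symmetry, the first components of $\mathbf G(K_2)$ and $\mathbf G(K_3)$ vanish. That of $\mathbf G(K_1)$ does not, so $\theta_1\neq0$ by the second formula in (3.1). ∎

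We can now state the main result.

**Theorem 3.1.** *Consider striped grids with $\boldsymbol\theta\ne0$, and let $\nu_*=\limsup_n\nu_n/h_n$ be finite. For almost every $\mathbf u_0\in\mathcal X$ and every $T>0$,*
$$
\liminf_{n\to\infty}\frac1T\int_0^T\|\mathbf u-\mathbf u_h\|\,dt\ \ge\ \frac{\boldsymbol\theta\cdot\bar{\mathbf u}_0-\kappa\nu_*}{\gamma}. \tag{3.3}
$$
*The same bound holds for any bounded sequence $T=T_n$ with $T_n/(h|\log h|^3)\to\infty$. If the right side of (3.3) is positive, then for every fixed $T>0$, no subsequence of $\mathbf u_h$ converges to $\mathbf u$ in distributions on $\Omega\times(0,T)$.*

*Proof.* The field $\mathbf g_h-\boldsymbol\theta/|\Omega|$ has mean zero on each period cell, and these cells have diameter $O(h)$. Since the mean of $\mathbf u$ is conserved, the Poincaré inequality on the cells gives
$$
|(\mathbf g_h,\mathbf u(t))-\boldsymbol\theta\cdot\bar{\mathbf u}_0|\lesssim h\|\nabla\mathbf u(t)\|.
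$$
Insert this in (2.3) and divide by $\gamma T$. This proves both versions of (3.3).

Suppose that a subsequence converges to $\mathbf u$ in distributions. By (1.5),
$$
\|\mathbf u_h(t)\|\le\|\Pi_h\mathbf u_0\|\to\|\mathbf u_0\|=\|\mathbf u(t)\|.
$$
The subsequence therefore converges weakly in $L^2(\Omega\times(0,T))$, and the upper limit of its norms is at most the norm of $\mathbf u$. Hence it converges strongly, contradicting (3.3). ∎

**Corollary 3.1.** *Let $0<\delta\le\frac13$ and $\delta_n=(-1)^n\delta$. Let $\mathcal T_{1/n}$ be the striped grid with*
$$
s_1=s_2=s_3=\tfrac12,\qquad(b_1,b_2,b_3)=\tfrac{\sqrt3}2(1-\delta_n,\ 1,\ 1+\delta_n).
$$
*Use the circumcentric rule and $\nu=0$. Then, for almost every $\mathbf u_0\in\mathcal X$ and every $T>0$, $\mathbf u_h$ does not converge to $\mathbf u$ in distributions on $\Omega\times(0,T)$.*

*Proof.* The triangles are acute because $b_j>\frac12$, and the torus does not depend on $\delta_n$. Lemma 3.1 gives
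$$
\boldsymbol\theta=\boldsymbol\theta(\delta_n)=\Big(0,\ \frac{\delta_n^3}{6\sqrt3\,(1-\delta_n^2)^2}\Big). \tag{3.4}
$$
For almost every $\mathbf u_0$, the second component of $\bar{\mathbf u}_0$ is nonzero. Apply Theorem 3.1 to the even or the odd $n$, according to its sign. ∎

These grids approach the equilateral grid as $\delta\to0$. By Proposition 2.1, the corollary also holds for the midpoint rule under its CFL bound when $\Delta t=o(h)$.

**Remark 3.1.** Stripes are only a convenient example. Fix an equilateral grid of this torus and move its vertices slightly. For the circumcentric rule, $\int_\Omega\mathbf g_h$ is a rational function of the vertex positions, and by (3.4) it is not identically zero. It is therefore nonzero for Lebesgue almost every small displacement. The proof of Theorem 3.1 applies to the rescaled periodic repetitions of any such grid.

**Remark 3.2.** The mean flow enters (3.3) only because the grid is periodic. The grid with parameter $\delta$ is obtained from the equilateral one by lowering two of every three rows of vertices by $\frac{\sqrt3}2\delta h$. Let $\delta=\delta(x)$ now be smooth, with $|\delta|\le\frac13$. Freezing $\delta$ near a period cell moves the vertices by $O(h^2)$ and changes $\mathbf g_h$ by $O(h)$. Thus
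$$
(\mathbf g_h,\mathbf v)\to\frac1{|\Omega|}\int_\Omega\boldsymbol\theta(\delta(x))\cdot\mathbf v\,dx,\qquad\mathbf v\in\mathcal X.
$$
Given any $\mathbf v$ with $v_2\not\equiv0$, the choice $\delta=\epsilon v_2$ with small $\epsilon>0$ makes this limit positive. Theorem 2.1 with small $T$ then shows that the inviscid method diverges for almost every $\mathbf u_0$ near $\mathbf v$.

**Remark 3.3.** A growing mode can be written down in the setting of Lemma 3.1(a). Let $\nu=0$, let $n$ be even, and linearize (1.6) about the constant flow $(0,V)$. Give the vorticity the alternating values $\pm1$ on one row of vertices and zero elsewhere. Its contributions to the two neighboring rows cancel in pairs. By (3.2), it is an eigenvector with eigenvalue
$$
\frac{V(b_+-b_-)}{16\,b_-^2b_+^2\,h},
$$
where $hb_-$ and $hb_+$ are the heights of the strips below and above the row.

## 4 A priori error estimates

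In this section we show that Theorem 3.1 is sharp with respect to both the order of the viscosity and the weight rule. The proof compares $\mathbf u_h$ with a field in $H^1$ whose curl is exactly $R_h\omega_h$.

For $\mathbf v\in\mathbf V_h$, (1.3) gives $\int_\Omega R_h\operatorname{curl}_h\mathbf v=(\operatorname{curl}_h\mathbf v,1)_h=0$. We may therefore define
$$
\mathcal L_h\mathbf v=\bar{\mathbf v}+\nabla^\perp\psi,\qquad\Delta\psi=R_h\operatorname{curl}_h\mathbf v .
$$

**Lemma 4.1.** *For $\mathbf v\in\mathbf V_h$,*
$$
\|\mathbf v-\mathcal L_h\mathbf v\|\lesssim h\|\operatorname{curl}_h\mathbf v\|_h, \tag{4.1}
$$
$$
\|\mathbf v\|+h^{1/2}\|\mathbf v\|_{L^\infty}\lesssim|\bar{\mathbf v}|+\|\operatorname{curl}_h\mathbf v\|_h. \tag{4.2}
$$

*Proof.* Write $\mathbf v=\bar{\mathbf v}+\nabla^\perp\psi_h$ and $\zeta=\operatorname{curl}_h\mathbf v$. For $\chi\in W_h$,
$$
\begin{aligned}
(\nabla(\psi-\psi_h),\nabla\chi)&=(\zeta,\chi)_h-(R_h\zeta,\chi)\\
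&=\sum_K\sum_{z\in K}\alpha_{zK}\zeta(z)\int_K(\chi(z)-\chi)\,dx\lesssim h\|\zeta\|_h\|\nabla\chi\|.
\end{aligned}
$$
Take $\chi=I_h\psi-\psi_h$ and use $\|\nabla(\psi-I_h\psi)\|\lesssim h|\psi|_{H^2}\lesssim h\|\zeta\|_h$. This proves (4.1).

Since $\mathbf v$ is constant on each $K$,
$$
\big|\mathbf v|_K\big|\le|K|^{-1/2}\|\mathbf v-\mathcal L_h\mathbf v\|+|K|^{-1/4}\|\mathcal L_h\mathbf v\|_{L^4}.
$$
Now (4.2) follows from (4.1) and $\|\mathcal L_h\mathbf v\|_{L^4}\lesssim\|\mathcal L_h\mathbf v\|_{H^1}\lesssim|\bar{\mathbf v}|+\|\zeta\|_h$. ∎

**Theorem 4.1.** *Let $\mathbf u_0\in\mathcal X$ and $T>0$. There is $C_*$, independent of $h$ and $\nu$, with the following property. If either $\nu\ge C_*h$, or the weight rule is barycentric and $\nu\ge0$, then on every grid*
$$
\max_{0\le t\le T}\|\mathbf u-\mathbf u_h\|\lesssim(h+\nu)^{1/2}.
$$

*Proof.* Standard interpolation estimates give
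$$
\|\mathbf u-\Pi_h\mathbf u\|_{L^\infty}+\|\partial_t(\mathbf u-\Pi_h\mathbf u)\|_{L^\infty}\lesssim h.
$$
Moreover, $A_z(\operatorname{curl}_h\Pi_h\mathbf u)(z)=(\omega,\lambda_z)+(\mathbf u-\Pi_h\mathbf u,\nabla^\perp\lambda_z)=O(h^2)$. Hence
$$
\|\operatorname{curl}_h\Pi_h\mathbf u\|_h\lesssim1. \tag{4.3}
$$

Set $\mathbf e=\mathbf u_h-\Pi_h\mathbf u$, $\mathbf y=\mathcal L_h\mathbf u_h-\mathbf u$ and $Z=1+\|\omega_h\|_h$. By Lemma 4.1,
$$
\operatorname{curl}\mathbf y=R_h\omega_h-\omega,\qquad\|\operatorname{curl}\mathbf y\|\lesssim Z,\qquad\|\mathbf e-\mathbf y\|\lesssim hZ. \tag{4.4}
$$
Test (1.1) and (1.4) with $\mathbf e$. The pressure drops out, and $\mathbf u_h^\perp\cdot\mathbf e=(\Pi_h\mathbf u)^\perp\cdot\mathbf e$ pointwise. Therefore
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\mathbf e\|^2={}&\big(\partial_t(\mathbf u-\Pi_h\mathbf u)+(R_h\omega_h)(\mathbf u-\Pi_h\mathbf u)^\perp,\mathbf e\big)\\
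&-((\operatorname{curl}\mathbf y)\mathbf u^\perp,\mathbf e)+\nu(\nabla^\perp\omega_h,\mathbf e).
\end{aligned}
$$

The first term is bounded by $ChZ\|\mathbf e\|$. Since $\mathbf y\in H^1$ and $\mathbf u$ are divergence-free,
$$
((\operatorname{curl}\mathbf y)\mathbf u^\perp,\mathbf y)=-((\operatorname{curl}\mathbf y)\mathbf y^\perp,\mathbf u)=-((\mathbf y\cdot\nabla)\mathbf y,\mathbf u)=((\mathbf y\cdot\nabla)\mathbf u,\mathbf y).
$$
Together with (4.4), this bounds the second term by $C(\|\mathbf e\|^2+hZ^2)$. By (1.3) and (4.3), the third term is
$$
-\nu(\omega_h,\omega_h-\operatorname{curl}_h\Pi_h\mathbf u)_h\le-\tfrac\nu2\|\omega_h\|_h^2+C\nu .
$$
We arrive at
$$
\tfrac d{dt}\|\mathbf e\|^2+\nu\|\omega_h\|_h^2\le C_*\big(\|\mathbf e\|^2+h+\nu+h\|\omega_h\|_h^2\big). \tag{4.5}
$$

If $\nu\ge C_*h$, the last term is absorbed by the left side. For the barycentric rule, $R_h\omega_h$ is the elementwise mean of $\omega_h$, so that
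$$
((R_h\omega_h)\mathbf u_h,\nabla\omega_h)=\tfrac12(\mathbf u_h,\nabla\omega_h^2)=0.
$$
Then (1.6) and (4.3) give $\|\omega_h(t)\|_h\le\|\omega_h(0)\|_h\lesssim1$. In both cases the result follows from (4.5), $\mathbf e(0)=0$ and Gronwall's lemma. ∎

We do not claim that the exponent $\frac12$ is optimal. Combining Theorem 4.1 with Lemma 3.1(b) and Theorem 3.1 classifies the weight rules.

**Corollary 4.1.** *The method (1.4) with $\nu=0$ converges for all smooth initial velocities, on all tori and all grid sequences with $h\to0$, if and only if the weight rule is barycentric. Convergence may be understood either in $L^\infty(0,T;L^2)$ or in distributions.*

**Remark 4.1.** Passing to the barycentric rule keeps the stencil, the circulations and the conserved energy. It only replaces $|K\cap V_z|$ by $|K|/3$, and $|V_z|$ by the barycentric dual area. The resulting advection term is the finite element form of Arakawa's Jacobian, whose enstrophy conservation is classical [1, 8, 14].

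## 5 Supercloseness on smooth grids

Throughout this section the rule is circumcentric and $\nu=0$. We show that the instability is absent when adjacent triangles nearly form parallelograms and the grid varies smoothly.

**Definition 5.1.** Fix a basis of $\Lambda$ and a smooth diffeomorphism $\Phi$ of $\Omega$. For $h=1/n$, cut the cells of the lattice $h\Lambda$ along parallel diagonals. Move each vertex $\xi$ to $\Phi(\xi)$, keeping the edges straight. If the resulting triangles are acute, we call the triangulation a *smooth grid*.

Constants may now depend on $\Phi$, and $h$ is assumed small. The first lemma uses the edgewise cancellation familiar from finite element superconvergence [3].

**Lemma 5.1.** *On a smooth grid, for $\mathbf v\in\mathbf V_h$ and $\chi\in W_h$,*
$$
|((R_h\chi)\mathbf v,\nabla\chi)|\lesssim\big(1+h^{-1}\|\mathbf v-\Pi_h\mathbf u\|_{L^\infty}\big)\|\chi\|_h^2 .
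$$

*Proof.* Let $\mathbf d_K=\sum_{z\in K}(\alpha_{zK}-\frac13)z$ and $\mathbf v_K=\mathbf v|_K$. Since $(\chi\mathbf v,\nabla\chi)=0$,
$$
((R_h\chi)\mathbf v,\nabla\chi)=\sum_K|K|(\mathbf d_K\cdot\nabla\chi)(\mathbf v_K\cdot\nabla\chi).
$$
Let $\mathbf a_E$ be the edge vector of $E$. For each $K$, the three matrices $\mathbf a_E\otimes\mathbf a_E$ form a basis of the symmetric matrices. Write
$$
|K|\operatorname{sym}(\mathbf d_K\otimes\mathbf v_K)=\sum_{E\subset\partial K}(\mathbf c_{K,E}\cdot\mathbf v_K)\,\mathbf a_E\otimes\mathbf a_E .
$$
The vector $\mathbf c_{K,E}$ is a smooth function of the edge vectors of $K$. It is homogeneous of degree one and changes sign under a point reflection of $K$.

If $K$ and $K'$ share the edge $E=[z,z']$, then $K'$ is the point reflection of $K$ in the midpoint of $E$, up to $O(h^2)$. Thus $\mathbf c_{K,E}=O(h)$ and $\mathbf c_{K,E}+\mathbf c_{K',E}=O(h^2)$. Collecting terms by edges gives
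$$
((R_h\chi)\mathbf v,\nabla\chi)=\sum_E\big(\mathbf c_{K,E}\cdot\mathbf v_K+\mathbf c_{K',E}\cdot\mathbf v_{K'}\big)(\chi(z)-\chi(z'))^2 .
$$
The field $\Pi_h\mathbf u$ is bounded and has jumps of size $O(h)$. Each coefficient in the sum is therefore $O(h^2+h\|\mathbf v-\Pi_h\mathbf u\|_{L^\infty})$, which proves the lemma. ∎

The factor $h^{-1}$ in Lemma 5.1 will be controlled by second order consistency, as in Strang's argument [21]. The proof of the next lemma is in the appendix.

**Lemma 5.2.** *Let $\omega_I=I_h\omega$. On a smooth grid, for $0\le t\le T$ and $\chi\in W_h$,*
$$
\|\operatorname{curl}_h\Pi_h\mathbf u-\omega_I\|_h\lesssim h^2, \tag{5.1}
$$
$$
|(\partial_t\omega_I,\chi)_h-((R_h\omega_I)\Pi_h\mathbf u,\nabla\chi)|\lesssim h^2\|\chi\|_h, \tag{5.2}
$$
$$
\Big|\int_\Omega(R_h\omega_I)\Pi_h\mathbf u\,dx\Big|\lesssim h^2. \tag{5.3}
$$

**Theorem 5.1.** *Let $\mathbf u_0\in\mathcal X$ and $T>0$. On smooth grids with sufficiently small $h$,*
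$$
\max_{0\le t\le T}\big(\|\Pi_h\mathbf u-\mathbf u_h\|+\|\omega-\omega_h\|+h\|\mathbf u-\mathbf u_h\|\big)\lesssim h^2 .
$$

*Proof.* Put
$$
\mathbf e=\mathbf u_h-\Pi_h\mathbf u,\qquad\varepsilon=\omega_h-\omega_I,\qquad Y^2=\|\varepsilon\|_h^2+|\bar{\mathbf e}|^2 .
$$
By (5.1) and (4.2),
$$
Y(0)\lesssim h^2,\qquad\|\mathbf e\|+h^{1/2}\|\mathbf e\|_{L^\infty}\lesssim Y+h^2. \tag{5.4}
$$
Let $[0,T_h]\subset[0,T]$ be the largest interval on which $Y\le h^{3/2}$. On this interval $\|\mathbf e\|_{L^\infty}\lesssim h$. From (1.6) and (5.2),
$$
\tfrac12\tfrac d{dt}\|\varepsilon\|_h^2\le((R_h\varepsilon)\mathbf u_h,\nabla\varepsilon)+((R_h\omega_I)\mathbf e,\nabla\varepsilon)+Ch^2\|\varepsilon\|_h .
$$
Lemma 5.1 bounds the first term by $C\|\varepsilon\|_h^2$. For the second, $\|R_h\omega_I-\omega\|_{L^\infty}\lesssim h$ and the inverse inequality give
$$
((R_h\omega_I)\mathbf e,\nabla\varepsilon)=((R_h\omega_I-\omega)\mathbf e,\nabla\varepsilon)-(\mathbf e\cdot\nabla\omega,\varepsilon)\lesssim\|\mathbf e\|\|\varepsilon\|_h .
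$$
The mean of $\Pi_h\mathbf u$ is constant in time. Taking constant test functions in (1.4) and using (1.5) and (5.3), we find
$$
\Big|\frac{d\bar{\mathbf e}}{dt}\Big|\lesssim\Big|\int_\Omega\big((R_h\varepsilon)\mathbf u_h+(R_h\omega_I)\mathbf e+(R_h\omega_I)\Pi_h\mathbf u\big)\,dx\Big|\lesssim\|\varepsilon\|_h+\|\mathbf e\|+h^2 .
$$

Altogether, $\frac d{dt}Y^2\lesssim Y^2+h^4$ on $[0,T_h]$. Gronwall's lemma gives $Y\lesssim h^2$ there, with a constant independent of $T_h$. Hence $T_h=T$ for small $h$. The theorem follows from (5.4) and the interpolation estimates for $I_h$ and $\Pi_h$. ∎

## Appendix

*Proof of Lemma 5.2.* The neighbors of $z=\Phi(\xi)$ are $\Phi(\xi\pm h\mathbf a_i)$, $i=1,2,3$, for three fixed lattice vectors $\mathbf a_i$. This formula defines a star of six triangles for every $\xi\in\Omega$ and every small real $h\neq0$. The star is the same for $h$ and $-h$. Consider
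$$
\begin{aligned}
q_0&=h^{-2}A_z,&q_1&=-A_z^{-1}\big(\Pi_h\mathbf u-\mathbf u(z),\nabla^\perp\lambda_z\big),\\
q_2&=A_z^{-1}\big((R_h\omega_I-\omega(z))\Pi_h\mathbf u,\nabla\lambda_z\big),\quad&\mathbf q_3&=A_z^{-1}\int(R_h\lambda_z)\Pi_h\mathbf u\,dx .
\end{aligned}
$$
On each of the six triangles, Taylor's formula shows that
$$
\alpha_{\cdot K},\qquad h^{-2}|K|,\qquad h\nabla\lambda_z,\qquad h^{-1}(\Pi_h\mathbf u-\mathbf u(z)),\qquad h^{-1}(R_h\omega_I-\omega(z))
$$
extend smoothly in $(\xi,t,h)$ across $h=0$. The four quantities $q_0,q_1,q_2,\mathbf q_3$ are therefore smooth and even in $h$. Each differs from its value at $h=0$ by $O(h^2)$, uniformly in $\xi$ and $t$.

The values at $h=0$ are computed on the uniform grid generated by the vectors $D\Phi(\xi)\mathbf a_i$. In $q_1$, the stream function $\psi$ of $\mathbf u$ is replaced by its quadratic Taylor polynomial. In $q_2$, $\omega$ is replaced by its linear Taylor polynomial and $\Pi_h\mathbf u$ by $\mathbf u(z)$.

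On a uniform grid, the star of $z$ consists of two triples of mutual translates. Within each triple, $z$ takes each of the three vertex positions once. Thus $A_z=2|K|=\int\lambda_z$, and the three gradients $\nabla\lambda_z$ in each triple sum to zero. It follows that
$$
\int f\,\nabla\lambda_z\,dx=0\qquad\text{for every lattice-periodic }f. \tag{A.1}
$$
For quadratic $\psi$ and linear $\omega$, both $\nabla(I_h\psi-\psi)$ and $R_hI_h\omega-\omega$ are lattice-periodic. By (A.1) we may remove $I_h$ and $R_h$ from $q_1$ and $q_2$, and then integrate by parts. The values at $h=0$ are
$$
q_0=|\Omega|\,|\det D\Phi(\xi)|,\qquad q_1=\omega(z),\qquad q_2=-(\mathbf u\cdot\nabla\omega)(z),\qquad\mathbf q_3=\mathbf u(z).
$$

Return to $h=1/n$. Since $\int\nabla\lambda_z=0$ and $(\Pi_h\mathbf u,\nabla\lambda_z)=0$,
$$
q_1=(\operatorname{curl}_h\Pi_h\mathbf u)(z),\qquad A_zq_2=((R_h\omega_I)\Pi_h\mathbf u,\nabla\lambda_z).
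$$
The first identity proves (5.1). The second proves (5.2), because $\partial_t\omega=-\mathbf u\cdot\nabla\omega$. Finally,
$$
\int_\Omega(R_h\omega_I)\Pi_h\mathbf u\,dx=\sum_zA_z\omega(z)\mathbf q_3=h^2|\Omega|\sum_\xi|\det D\Phi(\xi)|\,(\omega\mathbf u)(\Phi(\xi))+O(h^2).
$$
The last sum is the periodic trapezoidal rule for $\int_\Omega\omega\mathbf u\,dx$, with error $O(h^2)$. This integral vanishes because $\omega\mathbf u^\perp=\nabla\cdot(\mathbf u\otimes\mathbf u)-\frac12\nabla|\mathbf u|^2$. This proves (5.3). ∎
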